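\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,hscale=0.8,vscale=0.8]{geometry}
\usepackage{hyperref}
\setlist[enumerate]{label={\alph*)}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\newtheorem{problem}[definition]{Problem}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{inttheorem}{Theorem}
\renewcommand{\theinttheorem}{\Alph{inttheorem}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Lf}{\mathbf{L}}
\newcommand{\toto}{\rightrightarrows}
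\DeclareMathOperator{\Bis}{Bis}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ima}{Im}

\title{Constructing Lie groupoids from arbitrary Lie group actions\\ and Godement's criterion beyond Banach manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schmeding and Wockel construct locally trivial Lie groupoids from transitive actions of infinite-dimensional Lie groups. We extend their construction to arbitrary actions of locally convex Lie groups, under conditions that are necessary as well as sufficient. When the resulting groupoid is finite-dimensional with compact base, we also decide whether the acting group is the identity component of its bisection group. The main tool is Godement's criterion, which we prove on locally convex manifolds whenever the classes or the normal spaces of the relation are Banach. Without such an assumption both the criterion and the construction fail. In fact, there is a regular Fr\'echet--Lie group with a split central vector subgroup such that no manifold structure makes the quotient map a submersion.
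\end{abstract}

\tableofcontents

\section*{Introduction}

The bisections of a finite-dimensional Lie groupoid over a compact manifold form an infinite-dimensional Lie group \cite{SW15}. In \cite{SW16}, Schmeding and Wockel study the passage from the group back to the groupoid. They recover a source-connected Lie groupoid as a quotient of the action groupoid of its bisections. They also build Lie groupoids from Lie groups that are not known to be bisection groups. This second result is confined to transitive actions. They ask for a theory without that restriction \cite[Problem 4.22 b)]{SW16} and point to the missing ingredient: it was not known whether Godement's criterion for smooth quotients holds outside the Banach category \cite[Remark 4.10]{SW16}.

The present paper answers both questions. We first prove Godement's criterion in the generality needed for the construction. From it we derive the construction theorem for all actions, followed by a characterisation of bisection groups. Most of the analytic work goes into the last part, which shows that the remaining Banach hypothesis cannot be omitted.\medskip

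To state the results, let $\theta\colon K\times M\to M$, $(k,x)\mapsto k.x$ be a smooth action of a locally convex Lie group, with stabilisers $K_x$. A \emph{transitive pair} in the sense of \cite{SW16} is such an action together with a normal Lie subgroup $H$ of one stabiliser $K_m$, subject to the following requirements: $M$ is compact, $K$ is modelled on a metrisable space, the orbit map $K\to M$ is a surjective submersion, $H$ is regular in the sense of Milnor, and $H$ is a co-Banach submanifold of $K_m$. By \cite[Theorem D]{SW16}, these data give a locally trivial Banach--Lie groupoid and a morphism from $K$ to its bisections.

For a general action one needs a subgroup $N_x\le K_x$ at every point, with $kN_xk^{-1}=N_{k.x}$. Then $N=\{(k,x)\mid k\in N_x\}$ is a normal subgroupoid of the action groupoid $K\ltimes M$. This reformulation is taken from \cite[Remark 4.4]{SW16}. Our main result requires neither transitivity nor regularity nor metrisability, and compactness of $M$ only enters where bisections are to form a Lie group.

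\begin{inttheorem}\label{thm:A}
Let $\theta$ be a smooth action of a locally convex Lie group $K$ on a Banach manifold $M$ and let $N$ be a normal subgroupoid of $K\ltimes M$. The following are equivalent.
\begin{enumerate}
\item $N$ is a closed co-Banach submanifold of $K\times M$ and the projection $N\to M$ is a submersion.
\item $\cR(\theta,N):=(K\ltimes M)/N$ is a Banach--Lie groupoid in such a way that the quotient map is a submersion.
\end{enumerate}
In this case there is a canonical homomorphism $a_{\theta,N}\colon K\to\Bis(\cR(\theta,N))$ with kernel $\bigcap_xN_x$. It is smooth whenever the bisections carry the Lie group structure of \cite{SW15}. It is an isomorphism if $K$ is the bisection Lie group of a Banach--Lie groupoid and $N$ is the kernel of the evaluation map.
\end{inttheorem}

The proof in \cite{SW16} goes through the homogeneous space $K/H$ and relies on Gl\"ockner's theorem \cite[Theorem G]{Gl15}. That theorem provides a manifold $K/H$ for a subgroup $H$ which is a split submanifold and is either a Banach--Lie group or regular and co-Banach. Its proof uses Frobenius theory, and \cite{Gl15} also contains a more technical variant that avoids regularity. We work with equivalence relations instead. Call an equivalence relation $R\subseteq X\times X$ a \emph{Godement relation} if it is a closed split submanifold and $\pr_1\colon R\to X$ is a submersion. For finite-dimensional $X$ \cite[Part II, III.12]{Ser} and for Banach manifolds \cite[5.9.5]{Bou}, these are exactly the relations with a smooth quotient.

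\begin{inttheorem}\label{thm:B}
Let $R$ be a Godement relation on a locally convex manifold $X$. Suppose that $R$ is co-Banach in $X\times X$ or that the fibres of $\pr_1\colon R\to X$ are Banach manifolds. Then $X/R$ has a unique manifold structure for which $X\to X/R$ is a submersion.
\end{inttheorem}

This follows from the classical slice argument and Gl\"ockner's inverse function theorem with parameters \cite{Gl06}. No differential equation is solved, which is why regularity disappears.

The morphism $a_{\theta,N}$ need not be surjective. For transitive pairs, \cite[Lemma 4.13]{SW16} gives a necessary condition for it to be an isomorphism. For connected groups and finite codimension we obtain a complete answer. We write $\fk$ and $\fn_x$ for the Lie algebras of $K$ and $N_x$.

\begin{inttheorem}\label{thm:C}
Assume the conditions of Theorem \ref{thm:A}, with $M$ compact, $K$ connected and $N$ of finite codimension. Then $a_{\theta,N}$ is an isomorphism of Lie groups onto the identity component $\Bis(\cR(\theta,N))_0$ if and only if
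\begin{enumerate}[label={\upshape(R\arabic*)},leftmargin=3em]
\item $K$ is regular and modelled on a Fr\'echet space,
\item $\bigcap_{x\in M}N_x=\{1\}$, and
\item for all $f\in C^\infty(M)$ and $\xi\in\fk$ there is $\eta\in\fk$ with $\eta-f(x)\xi\in\fn_x$ for every $x\in M$.
\end{enumerate}
\end{inttheorem}

The natural hope at this point is that Theorems \ref{thm:A} and \ref{thm:B} hold for all split submanifolds, with locally convex quotients. We disprove this, even for regular Fr\'echet--Lie groups acting transitively.

\begin{inttheorem}\label{thm:D}
\begin{enumerate}
\item There is a Godement relation $R$ on $X=\R^{\N}$ such that no manifold structure on $X/R$ makes the quotient map a submersion.
\item There are a regular Lie group $K$, with a global chart onto a separable Fr\'echet space, and a central vector subgroup $H$, which is a complemented linear subspace in this chart, such that no manifold structure on $K/H$ makes the quotient map a submersion.
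\item Over every compact connected manifold there is a pair with all the properties of a transitive pair, except that the subgroup is split rather than co-Banach, whose quotient groupoid has no manifold structure making the quotient map a submersion.
\end{enumerate}
\end{inttheorem}

The example in a) couples infinitely many copies of Winkelmann's free action of the additive group on five-dimensional space \cite{Win}. The example in b) exploits a phenomenon found by Wells \cite{Wel} and H\'ajek \cite{Haj}: a function with bounded derivatives of first and second order on a high-dimensional cube can hardly distinguish the origin from a typical adjacent vertex. Appendix \ref{app:cube} proves the estimate that we need.

\section{Submersions, Lie groupoids and their bisections}

We fix terminology and list the results taken from the literature. Manifolds are Hausdorff and modelled on real locally convex spaces, which may vary with the component. A map is smooth if it is continuous and all iterated directional derivatives $d^jf(x,w_1,\dots,w_j)$ exist and are jointly continuous.

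\begin{definition}
A smooth map is a \emph{submersion} if it is a projection in suitable charts around each point. A subset $S$ of a manifold is a \emph{split submanifold} if each of its points lies in a chart, with open image in a product $E_1\times E_2$, in which $S$ corresponds to $E_1\times\{0\}$. We call $E_2$ the \emph{normal space} at that point. If all normal spaces are Banach spaces, then $S$ is \emph{co-Banach}.
\end{definition}

We use the following elementary facts without comment, see \cite[Section 1 and Theorem C]{Gl15}. Submersions are open and have smooth local sections through every point. Hence the target of a surjection has at most one manifold structure making it a submersion. The preimage of a split submanifold $S$ under a submersion is split, has the same normal spaces, and maps submersively to $S$. A split submanifold of a split submanifold is split, and its normal space is the product of the two normal spaces.

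\begin{theorem}[{\cite[Theorem 2.3]{Gl06}, \cite[Theorem A]{Gl15}}]\label{thm:ift}
\begin{enumerate}
\item Let $P$ be open in a locally convex space, $V$ open in a Banach space $F$, and $f\colon P\times V\to F$ smooth. Suppose that the derivative of $f(p_0,\cdot)$ at $v_0$ is invertible. Then $(p,v)\mapsto(p,f(p,v))$ is a local diffeomorphism at $(p_0,v_0)$. If $f(p_0,v_0)=0$, then on some open neighbourhood $P_0\times V_0$ of $(p_0,v_0)$ the zero set of $f$ is the graph of a smooth map $P_0\to V_0$.
\item A smooth map into a Banach manifold is a submersion if each of its tangent maps has a continuous linear right inverse. This holds in particular if it has smooth local sections through every point.
\end{enumerate}
\end{theorem}

\begin{definition}
A \emph{Lie groupoid} $\cG=(G\toto M)$ is a groupoid in which $G$ and $M$ are manifolds, the source $\alpha$ and the target $\beta$ are submersions, and multiplication, inversion and the unit map $x\mapsto1_x$ are smooth. It is a \emph{Banach--Lie groupoid} if $G$ is a Banach manifold. A \emph{normal subgroupoid} is a union $N$ of subgroups $N_x\le\alpha^{-1}(x)\cap\beta^{-1}(x)$, $x\in M$, with $gN_{\alpha(g)}g^{-1}=N_{\beta(g)}$ for all $g$. The cosets $gN_{\alpha(g)}$ then form a groupoid $\cG/N$ over $M$.

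A \emph{bisection} is a smooth section $\sigma$ of $\alpha$ for which $\beta\circ\sigma$ is a diffeomorphism. Bisections form a group $\Bis(\cG)$ under $(\sigma\star\tau)(x)=\sigma(\beta(\tau(x)))\tau(x)$.
\end{definition}

The action groupoid $K\ltimes M$ has the arrows $(k,x)$ from $x$ to $k.x$, with product $(k,l.x)(l,x)=(kl,x)$.

We say that $\cG$ \emph{has a bisection Lie group} if it meets the standing assumptions of \cite{SW15,SW16}: $M$ is compact, and $G$ is locally metrisable and admits a local addition adapted to $\alpha$. Over a compact base, this covers locally trivial Banach--Lie groupoids and $\sigma$-compact finite-dimensional Lie groupoids \cite[Propositions 3.12 and 3.14]{SW15}. It therefore covers all source-connected finite-dimensional ones, because they are generated by a compact neighbourhood of the units \cite[Proposition 1.5.8]{Mac}.

\begin{theorem}[{\cite[Theorems A, B and D]{SW15}, \cite[Theorems A and 2.14]{SW16}}]\label{thm:bis}
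Let $\cG$ have a bisection Lie group.
\begin{enumerate}
\item $\Bis(\cG)$ is a submanifold of $C^\infty(M,G)$ and a Lie group. Pointwise differentiation of curves identifies its Lie algebra with the space of smooth sections of the bundle $A=\bigcup_xT_{1_x}\alpha^{-1}(x)$. If $G$ is finite-dimensional, then $\Bis(\cG)$ is a regular Fr\'echet--Lie group.
\item The map $\ev\colon\Bis(\cG)\times M\to G$, $(\sigma,x)\mapsto\sigma(x)$ is a submersion. If $\cG$ is source-connected, it maps $\Bis(\cG)_0\times M$ onto $G$.
\end{enumerate}
\end{theorem}

In this situation a map $f$ from any manifold $L$ to $\Bis(\cG)$ is smooth if and only if $(l,x)\mapsto f(l)(x)$ is smooth on $L\times M$. This is the exponential law \cite[Appendix A]{AGS}.

A Lie group $K$ is \emph{regular} if every smooth curve $[0,1]\to\Lf(K)$ in its Lie algebra is the logarithmic derivative of a curve in $K$ starting at $1$, whose end point depends smoothly on the given curve. In that case every continuous Lie algebra morphism $\Lf(K')\to\Lf(K)$ with $K'$ $1$-connected integrates to a Lie group morphism \cite[Theorem 8.1]{Mil}. Fr\'echet spaces are regular under addition, and a Lie group extension of a regular group by a regular group is regular \cite[Appendix B]{NS}.

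\section{Godement's criterion for locally convex manifolds}

This section contains the proof of Theorem \ref{thm:B} and its translation to quotients of Lie groupoids.

\begin{theorem}\label{thm:godement}
Let $R$ be a Godement relation on a manifold $X$. Assume that
\begin{enumerate}
\item $R$ is co-Banach in $X\times X$, or
\item the fibres of $\pr_1\colon R\to X$ are Banach manifolds.
\end{enumerate}
Then $X/R$ has a unique manifold structure for which $q\colon X\to X/R$ is a submersion. Its model space at $q(x)$ is the normal space of $R$ at $(x,x)$.
\end{theorem}

\begin{proof}
\textbf{Step 1: slices.} Fix $x_0\in X$. We look for an open neighbourhood $U$ of $x_0$, a split submanifold $S\ni x_0$ and a smooth map $r\colon U\to S$ with
\begin{equation}\label{eq:slice}
R\cap(U\times S)=\{(x,r(x))\mid x\in U\}.
\end{equation}
Identify a neighbourhood of $x_0$ with an open subset of a locally convex space $E$, so that $x_0=0$. The subspace $T=T_{(0,0)}R$ of $E\times E$ contains the diagonal. Thus
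\[
T=\{(u,u')\mid u'-u\in D\},\qquad\text{where } D=\{u\in E\mid(0,u)\in T\}.
\]
As $R$ is split, there is a continuous projection $(P_1,P_2)$ of $E\times E$ onto $T$. Then $\pi(u)=P_2(0,u)-P_1(0,u)$ is a continuous projection of $E$ onto $D$. Put $W=\ker\pi$. The subspace $\{0\}\times W$ is a topological complement of $T$, so $W$ is isomorphic to the normal space of $R$ at $(0,0)$.

In case a), $W$ is a Banach space. The normal component of a submanifold chart is a smooth $W$-valued map $f$, defined near $(0,0)$, whose zero set there is $R$. Its derivative at $(0,0)$ restricts to an isomorphism $\{0\}\times W\to W$. Apply Theorem \ref{thm:ift} a) to the equation $f(x,w)=0$ with unknown $w\in W$. This gives \eqref{eq:slice}, with $S$ open in $W$.

In case b), $D$ is a Banach space, because $\{0\}\times D$ is the tangent space of a fibre of $\pr_1$. Since $\pr_1$ is a submersion, a neighbourhood of $(0,0)$ in $R$ is parametrised by a diffeomorphism $(x,v)\mapsto(x,\varphi(x,v))$, where $x\in E$ and $v\in D$ are near $0$. We may assume that $\varphi(0,0)=0$ and that $\varphi(0,\cdot)$ has derivative $\id_D$ at $0$. By Theorem \ref{thm:ift} a), the solutions of $\pi(\varphi(x,v))=0$ in some open zero-neighbourhood $P_0\times V_0$ form the graph of a smooth map $x\mapsto v(x)$. The image of $P_0\times V_0$ is open in $R$, so it contains $R\cap(U'\times U')$ for an open zero-neighbourhood $U'\subseteq P_0$. Now \eqref{eq:slice} holds for
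\[
r(x)=\varphi(x,v(x)),\qquad S=U'\cap W,\qquad U=U'\cap r^{-1}(U').
\]

In both cases reflexivity shows that $r$ fixes $S\cap U$. Replacing $S$ by $S\cap U$ and $U$ by $r^{-1}(S\cap U)$, we achieve in addition $S\subseteq U$ and $r|_S=\id_S$.

\textbf{Step 2: the atlas.} The saturation of an open set $O\subseteq X$ is the open set $\pr_1(R\cap(X\times O))$. So $q$ is open for the quotient topology, and $X/R$ is Hausdorff because $R$ is closed. Let $\widehat U$ be the saturation of $U$. By \eqref{eq:slice}, each $x\in\widehat U$ is equivalent to exactly one point $\widehat r(x)$ of $S$. Choose $y\in U$ equivalent to $x$ and a local section $\sigma$ of $\pr_1$ through $(x,y)$. Near $x$ we have $\widehat r=r\circ\pr_2\circ\sigma$, so $\widehat r$ is smooth.

It follows that $\widehat r$ induces a homeomorphism from the open set $q(U)$ onto $S$, with inverse $q|_S$. We take these homeomorphisms as charts. The change from the chart given by $S$ to that given by another slice $S'$ is the restriction of $\widehat r\,'$ to $S\cap\widehat U'$, and hence is smooth.

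\textbf{Step 3: the submersion property.} In the chart given by $S$, the map $q$ is $\widehat r\colon\widehat U\to S$. The set $R_S=R\cap(S\times X)$ is a submanifold of $R$, and $\pr_1\colon R_S\to S$ is a submersion. The map $\widehat U\to R_S$, $x\mapsto(\widehat r(x),x)$ is a diffeomorphism with inverse $\pr_2$. Composing the two shows that $\widehat r$ is a submersion.
\end{proof}

The first consequence is the smooth case of \cite[Theorem G (a)]{Gl15} without its regularity hypothesis.

\begin{corollary}
If a subgroup $H$ of a Lie group $K$ is a co-Banach submanifold, then $K/H$ is a Banach manifold and $K\to K/H$ is a submersion.
\end{corollary}

\begin{proof}
A locally closed subgroup is closed. The diffeomorphism $(k,l)\mapsto(k,k^{-1}l)$ preserves $\pr_1$ and carries the coset relation onto $K\times H$. So Theorem \ref{thm:godement} a) applies.
\end{proof}

For groupoids we need charts that straighten a submanifold and a map simultaneously.

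\begin{lemma}\label{lem:normalform}
Let $N$ be a split submanifold of a manifold $G$ and let $\beta\colon G\to M$ be a smooth map to a Banach manifold such that $\beta|_N$ is a submersion. Then each point of $N$ has a neighbourhood in $G$ diffeomorphic to $O\times V\times W$, with $O$ open in $M$ and $V,W$ open zero-neighbourhoods in locally convex spaces, such that $\beta$ becomes $\pr_1$ and $N$ becomes $O\times V\times\{0\}$.
\end{lemma}

\begin{proof}
A submanifold chart, followed by a submersion chart for $\beta|_N$, gives coordinates $(x,v,w)$ in which $N=\{w=0\}$ and $\beta(x,v,0)=x$. By Theorem \ref{thm:ift} a), with parameters $(v,w)$, the map $(x,v,w)\mapsto(\beta(x,v,w),v,w)$ is a local diffeomorphism at the given point. It supplies the required coordinates.
\end{proof}

\begin{definition}
A normal subgroupoid $N$ of a Lie groupoid $G\toto M$ is \emph{split} if it is a closed split submanifold of $G$ and $\alpha|_N=\beta|_N$ is a submersion.
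\end{definition}

\begin{theorem}\label{thm:quotient}
Let $\cG=(G\toto M)$ be a Lie groupoid over a Banach manifold, $N$ a normal subgroupoid and $q\colon\cG\to\cG/N$ the quotient map.
\begin{enumerate}
\item Suppose that $N$ is split, and that $N$ is co-Banach or all $N_x$ are Banach manifolds. Then $\cG/N$ is a Lie groupoid and $q$ is a submersion. The model spaces of $\cG/N$ are products of a model space of $M$ and a normal space of $N$.
\item If $\cG/N$ is a Lie groupoid and $q$ is a submersion, then $N$ is split. If $\cG/N$ is a Banach--Lie groupoid, then $N$ is also co-Banach.
\end{enumerate}
\end{theorem}

\begin{proof}
a) The set $P=\{(g,g')\mid\beta(g)=\beta(g')\}$ is the preimage of the diagonal under $\beta\times\beta$. So it is a closed split submanifold of $G\times G$ whose normal spaces are model spaces of $M$. The coset relation is its closed subset $R=\{(g,g')\in P\mid g^{-1}g'\in N\}$. The diffeomorphism $(g,g')\mapsto(g,g^{-1}g')$ preserves $\pr_1$ and takes $R\subseteq P$ to
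\[
R'=\{(g,h)\in P'\mid h\in N\}\ \subseteq\ P'=\{(g,h)\mid\alpha(g)=\beta(h)\}.
\]
Given $(g,h)\in R'$, apply Lemma \ref{lem:normalform} at $h$. Near $(g,h)$ this identifies $P'$ with $\alpha^{-1}(O)\times V\times W$ and $R'$ with $\alpha^{-1}(O)\times V\times\{0\}$, while $\pr_1$ remains the first projection. Hence $R$ is a Godement relation. Its normal spaces are the products in the statement, and the fibres of $\pr_1$ have the model spaces of the $N_x$. By Theorem \ref{thm:godement}, $G/R$ is a manifold and $q$ is a submersion.

The source, target, unit and inversion maps of $\cG/N$ are then smooth. Composing local sections of $\alpha$ and $\beta$ with $q$ gives local sections of the new source and target through every point. These two maps are therefore submersions by Theorem \ref{thm:ift} b). Locally, multiplication is $(u,u')\mapsto q(\sigma(u)\sigma'(u'))$ with local sections $\sigma,\sigma'$ of $q$, so it is smooth as well.

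b) The units of $\cG/N$ are the image of a section of the source map. They thus form a closed split submanifold, diffeomorphic to $M$, whose normal spaces are model spaces of source fibres. Its preimage under the submersion $q$ is $N$, which gives all the assertions.
\end{proof}

\section{Lie groupoids and non-transitive group actions}

We now specialise to action groupoids and prove Theorem \ref{thm:A}. Throughout the section, $\theta$ is a smooth action of a Lie group $K$ on a Banach manifold $M$. For a normal subgroupoid $N$ of $K\ltimes M$, we view each $N_x$ as a subgroup of $K$.

\begin{definition}
The pair $(\theta,N)$ is \emph{admissible} if
\begin{enumerate}[label={(A\arabic*)},leftmargin=3em]
\item $N$ is a closed co-Banach submanifold of $K\times M$, and
\item $\pr_2\colon N\to M$ is a submersion.
\end{enumerate}
It has \emph{finite rank} if the normal spaces of $N$ are finite-dimensional.
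\end{definition}

\begin{remark}
Condition (A2) does not follow from (A1). Let $\R$ act trivially on $M=(-1,1)$ and put $N_x=(2+x^{1/3})\mathbb{Z}$. Then $N$ is a closed submanifold, consisting of the curves $u\mapsto(j(2+u),u^3)$ for $j\ne0$ and the zero section. Condition (A2) fails at $(2,0)$.
\end{remark}

\begin{theorem}\label{thm:construction}
Let $N$ be a normal subgroupoid of $K\ltimes M$ and let $q\colon K\ltimes M\to\cR(\theta,N)$ be the quotient map.
\begin{enumerate}
\item The pair $(\theta,N)$ is admissible if and only if $\cR(\theta,N)$ has a Banach--Lie groupoid structure for which $q$ is a submersion. This structure is unique. It is finite-dimensional if $M$ is and the pair has finite rank.
\item If the pair is admissible, then $a_{\theta,N}(k)=q(k,\cdot)$ defines a homomorphism $K\to\Bis(\cR(\theta,N))$ with kernel $\bigcap_xN_x$ and with $\beta\circ a_{\theta,N}(k)=\theta(k,\cdot)$. It is smooth if $\cR(\theta,N)$ has a bisection Lie group.
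\item Let $\cG=(G\toto M)$ be a Banach--Lie groupoid that has a bisection Lie group. Let $K$ be an open subgroup of $\Bis(\cG)$, and put $\theta=\beta\circ\ev$ and $N_x=\{\sigma\in K\mid\sigma(x)=1_x\}$. Then $(\theta,N)$ is admissible, and $\ev$ identifies $\cR(\theta,N)$ with the open subgroupoid $\ev(K\times M)$ of $\cG$. This is all of $\cG$ if $\cG$ is source-connected. Under this identification $a_{\theta,N}$ is the inclusion, and it is an isomorphism of Lie groups if $K=\Bis(\cG)$.
\end{enumerate}
\end{theorem}

\begin{proof}
a) This is Theorem \ref{thm:quotient} for $K\ltimes M$.

b) Since $q$ preserves source and target, $q(k,\cdot)$ is a bisection covering $\theta(k,\cdot)$. The identity $q(k,l.x)q(l,x)=q(kl,x)$ says that $a_{\theta,N}$ is a homomorphism. We have $q(k,x)=1_x$ exactly when $k\in N_x$, which gives the kernel. Smoothness follows from that of $q$ by the exponential law.

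c) By Theorem \ref{thm:bis} b), the morphism $\ev\colon K\ltimes M\to\cG$ is a submersion. Its image is thus an open subgroupoid $\cG'$ over $M$, and $\cG'=\cG$ in the source-connected case because $K\supseteq\Bis(\cG)_0$. The kernel of $\ev$ is $N$. So $\cG'$ is the quotient groupoid, and the pair is admissible by a). An adapted local addition of $\cG$ restricts to $\cG'$, and $\Bis(\cG')$ is the open subgroup of $\Bis(\cG)$ of bisections with values in $\cG'$. It contains $K$, and $a_{\theta,N}(\sigma)=\ev(\sigma,\cdot)=\sigma$. For $K=\Bis(\cG)$ the three groups coincide.
\end{proof}

The construction of \cite[Theorem D]{SW16} is the following special case, in which $H$ no longer has to be regular.

\begin{corollary}\label{cor:transitive}
Suppose that the orbit map $k\mapsto k.m$ of some $m\in M$ is a surjective submersion. Let $H$ be a normal subgroup and a co-Banach submanifold of $K_m$. Then $N_{k.m}=kHk^{-1}$ defines an admissible pair. The Banach--Lie groupoid $\cR(\theta,N)$ is locally trivial, with source fibre $K/H$ and vertex group $K_m/H$ at $m$.
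\end{corollary}

\begin{proof}
The group $N_{k.m}$ is well defined because $H$ is normal in $K_m$. As a fibre of a submersion onto $M$, the stabiliser $K_m$ is co-Banach in $K$. So $H$ is a closed co-Banach submanifold of $K$. Following \cite[Remark 4.4]{SW16}, choose a smooth section $x\mapsto k_x$ of the orbit map over a small open set $O$. The diffeomorphism $(k,x)\mapsto(k_x^{-1}kk_x,x)$ of $K\times O$ carries $N\cap(K\times O)$ onto $H\times O$. This proves (A1) and (A2).

The source fibre at $m$ is $K/H$, and $q(\cdot,m)$ is a submersion onto it. Local sections of the orbit map yield local sections of $\beta\colon K/H\to M$ through every point. Hence this map is a surjective submersion, which is local triviality.
\end{proof}

\section{Recognising groups of bisections}

In this section $M$ is compact and $(\theta,N)$ is an admissible pair of finite rank with $K$ connected. Then $\cR=\cR(\theta,N)$ is finite-dimensional, and its source fibres $K/N_x$ are connected. So it has a bisection Lie group. We abbreviate $a=a_{\theta,N}$.

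\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $A\to M$ be the bundle of Theorem \ref{thm:bis} a) for $\cR$. The submersion $q(\cdot,x)\colon K\to\alpha^{-1}(x)$ has the fibre $N_x$ over $1_x$. It therefore identifies $A_x$ with $\fk/\fn_x$, and
\begin{equation}\label{eq:La}
\Lf(a)\colon\fk\to\Gamma(A),\qquad\Lf(a)(\xi)(x)=\xi+\fn_x .
\end{equation}
Thus (R3) says that the image of $\Lf(a)$ is a $C^\infty(M)$-submodule, while (R2) says that $a$ is injective. Together with Theorem \ref{thm:bis} a), this shows that the three conditions are necessary.

Conversely, assume (R1)--(R3). By \eqref{eq:La}, the image of $\Lf(a)$ contains, for each point, finitely many sections that form a frame near that point. By a finite partition of unity, every section of $A$ is a $C^\infty(M)$-linear combination of such sections. So $\Lf(a)$ is surjective by (R3).

Suppose that $\Lf(a)(\xi)=0$. The regular group $K$ has an exponential function, and the one-parameter group $t\mapsto a(\exp t\xi)$ has derivative zero. It is thus constant. By (R2) we get $\exp t\xi=1$ for all $t$, so $\xi=0$. The open mapping theorem for Fr\'echet spaces now shows that $\Lf(a)$ is an isomorphism of topological Lie algebras.

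Let $p\colon\widetilde B\to\Bis(\cR)_0$ be the universal covering group. As $K$ is regular, $\Lf(a)^{-1}\circ\Lf(p)$ integrates to a morphism $b\colon\widetilde B\to K$. The morphisms $a\circ b$ and $p$ have the same derivative and a connected domain, so they are equal. Hence $a\colon K\to\Bis(\cR)_0$ is surjective, and so bijective. Its inverse is smooth because $a^{-1}\circ p=b$ is smooth.
\end{proof}

Call two pairs over $M$ isomorphic if some isomorphism of the Lie groups intertwines the actions and matches the subgroups $N_x$.

\begin{corollary}
For compact $M$, the assignment $(\theta,N)\mapsto\cR(\theta,N)$ is a bijection between
\begin{enumerate}
\item isomorphism classes of admissible pairs of finite rank with $K$ connected that satisfy {\upshape(R1)--(R3)}, and
\item source-connected finite-dimensional Lie groupoids over $M$, up to isomorphism over $\id_M$.
\end{enumerate}
\end{corollary}

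\begin{proof}
To a groupoid $\cG$ as in b), assign the pair of Theorem \ref{thm:construction} c) with $K=\Bis(\cG)_0$. By that theorem its groupoid is $\cG$, and it satisfies (R1)--(R3) by Theorem \ref{thm:C}. If we start from a pair as in a), then $a$ is an isomorphism onto the pair assigned to $\cR(\theta,N)$, by Theorems \ref{thm:C} and \ref{thm:construction} b).
\end{proof}

\section{Split relations and subgroups without a smooth quotient}

It remains to prove Theorem \ref{thm:D}. Both examples rest on one observation. If a quotient map $q$ is a submersion and $\sigma$ is a local section, then $r=\sigma\circ q$ selects smoothly one representative from each class in a saturated open set. We will rule out such a selection.

\begin{example}\label{ex:relation}
Let $X=\R^2\times(\R^3)^{\N_0}\cong\R^{\N}$, with points $p=(s,t,(x_n,y_n,z_n)_{n\ge0})$, and put $b_n=tx_n-sy_n$. For $h\in\R^{\N_0}$ define $h.p$ by keeping $s$ and $t$ and substituting
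\[
x_n\mapsto x_n+sh_n,\qquad y_n\mapsto y_n+th_n,\qquad z_n\mapsto z_n+h_n-b_{n+1}h_{n+1}.
\]
All $b_n$ are invariant, so this is a smooth action of the additive group $\R^{\N_0}$. Let $R$ be its orbit relation.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:D} a)]
Define $F_n(p,p')=z_n'-z_n+x_{n+1}y_{n+1}'-y_{n+1}x_{n+1}'$ on $X\times X$. Substitution gives
\begin{equation}\label{eq:F}
F_n(p,h.p)=h_n .
\end{equation}
The functions
\[
p,\qquad(F_n)_n,\qquad\big(s'-s,\ t'-t,\ (x_n'-x_n-sF_n,\ y_n'-y_n-tF_n)_n\big)
\]
are global coordinates on $X\times X$. Indeed, one recovers from them first $s',t',x_n',y_n'$ and then $z_n'$ by polynomial formulae. By \eqref{eq:F}, the relation $R$ is the zero set of the third group of coordinates. So $R$ is a Godement relation.

Suppose that $X\to X/R$ is a submersion, and let $r$ be a selection as above on a saturated neighbourhood of $0$. By \eqref{eq:F}, the smooth function $\psi(p)=F_0(r(p),p)$ satisfies
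\begin{equation}\label{eq:psi}
\psi(h.p)=\psi(p)+h_0 .
\end{equation}
Let $e_n\in X$ be the unit vector of the coordinate $z_n$. By continuity, $d\psi$ is bounded on $V\times V$ for some zero-neighbourhood $V$. For some $n\ge1$ the whole line $\R e_n$ lies in $V$, and then $d\psi(p,e_n)=0$ for all $p\in V$.

Write $b=tx-sy$. Define $\gamma\colon\R^4\to X$ by letting $\gamma(s,t,x,y)$ have the first two coordinates $s,t$, the coordinates
\[
(x_j,y_j)=b^{2^{n-j}-1}\,(x,y)\qquad(0\le j\le n),
\]
and all others zero. Then $b_j\circ\gamma=b^{2^{n-j}}$ for $j\le n$. For $u\in\R$ put $h_j=b^{2^{n-j}-1}u$ if $j\le n$ and $h_j=0$ if $j>n$. At the point $\gamma(s,t,x,y)$ we have $h_j=b_{j+1}h_{j+1}$ for all $j\neq n$, and so
\[
h.\gamma(s,t,x,y)=\gamma(s,t,x+su,y+tu)+ue_n .
\]
Insert this in \eqref{eq:psi} and differentiate at $u=0$. With $\nu=2^n-1$ and $D=s\partial_x+t\partial_y$, we get $D(\psi\circ\gamma)=b^\nu$ near $0\in\R^4$. As $D$ preserves degrees, the homogeneous Taylor component $P$ of degree $2\nu$ of $\psi\circ\gamma$ satisfies $DP=b^\nu$.

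For the inner product $\langle P,Q\rangle=(P(\partial)Q)(0)$ on real polynomials, the adjoint of $D$ is the derivation $D^*=x\partial_s+y\partial_t$. It annihilates $b$. Therefore $\langle b^\nu,b^\nu\rangle=\langle P,D^*b^\nu\rangle=0$, a contradiction.
\end{proof}

To obtain a normal subgroup we proceed in two stages. We first build a Banach--Lie group with a split central subgroup for which no selection has bounded derivatives on a ball of radius greater than $2\pi$. We then pass to a group of sequences, in which every identity neighbourhood contains a copy of that ball.

\begin{example}\label{ex:banach}
Consider the separable Banach space
\[
Y=\Big\{y=(y^n)_{n\ge1}\ \Big|\ y^n\in\R^n,\ \|y\|=\sum_n\|y^n\|_\infty<\infty\Big\},
\]
and let $Y_\CC$ be defined likewise with $\CC^n$. Extending by zero, we regard $\CC^n$ as a subspace of $\ell^\infty=\ell^\infty(\N,\CC)$. The algebra $\ell^\infty$ acts on $Y_\CC$ by multiplying each $y^n$ entrywise, and $\|uy\|\le\|u\|_\infty\|y\|$. The map
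\[
\mu\colon Y_\CC\to\ell^\infty,\qquad\mu y=\sum_ny^n
\]
has norm $1$ and satisfies $\mu(uy)=u\,\mu y$. Its kernel is $Z_\CC=Z\oplus iZ$, where $Z=Y\cap\ker\mu$. For $y\in Y$ the sequence $\mu y$ is real, and we apply functions on $\R$ to it entrywise.

The product $(c,y)(c',y')=(c+e^{i\mu y}c',\,y+y')$ makes $Y_\CC\times Y$ a group, with $(c,y)^{-1}=(-e^{-i\mu y}c,-y)$. Since $\mu$ is $\ell^\infty$-linear,
\[
B=\{(c,y)\mid\mu c=e^{i\mu y}-1\}
\]
is a subgroup. It contains $C=\{0\}\times Z$ as a central subgroup, with $(c,y)(0,h)=(c,y+h)$.

Let $\rho(t)=i\int_0^1e^{ist}\,ds$. Then $t\rho(t)=e^{it}-1$, $\rho(0)=i$ and $\rho(2\pi)=0$, and $\rho$ is bounded together with all its derivatives. Since $\mu(\rho(\mu y)y)=e^{i\mu y}-1$, we have a bijection
\[
\Phi\colon E:=Z_\CC\times Y\to B,\qquad\Phi(z,y)=(z+\rho(\mu y)y,\ y).
\]
We give $E$ the norm $\|z\|+\|y\|$ and transport the group structure to it. The unit is $0$, and the product of $(z,y)$ and $(z',y')$ is
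\begin{equation}\label{eq:product}
\Big(z+\rho(\mu y)y+e^{i\mu y}\big(z'+\rho(\mu y')y'\big)-\rho(\mu y+\mu y')(y+y'),\ \ y+y'\Big).
\end{equation}
Multiplication and inversion on $E$ are composed of continuous linear and bilinear maps and of the maps $y\mapsto e^{i\mu y}$ and $y\mapsto\rho(\mu y)$. They are therefore tempered in the sense of Appendix \ref{app:seq}.

The subgroup $C$ corresponds to the linear subspace $E_C=\{(-ih,h)\mid h\in Z\}$, on which the product is addition. This subspace is the image of the continuous projection $(z,y)\mapsto(i\Ima z,-\Ima z)$.
\end{example}

For a Banach space $F$, let
\begin{equation}\label{eq:Lambda}
\Lambda(F)=\Big\{v\in F^{\N}\ \Big|\ \|v\|_\varepsilon:=\sup_me^{-\varepsilon m}\|v_m\|<\infty\text{ for all }\varepsilon>0\Big\}.
\end{equation}
The norms $\|\cdot\|_\varepsilon$ increase as $\varepsilon$ decreases, and they make $\Lambda(F)$ a Fr\'echet space. Finitely supported sequences are dense, so $\Lambda(F)$ is separable if $F$ is.

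\begin{lemma}\label{lem:group}
With componentwise operations, $K=\Lambda(E)$ is a regular Lie group. The subset $H=\Lambda(E_C)$ is a complemented linear subspace and a central subgroup, on which the product is addition.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:tempered}, the operations preserve $\Lambda(E)$ and are smooth. The assertions on $H$ follow componentwise from those on $E_C$. By \eqref{eq:product}, the projection $K\to(\Lambda(Y),+)$ is a homomorphism with kernel $(\Lambda(Z_\CC),+)$, and $(z,0)(0,y)=(z,y)$. So $K$ is a Lie group extension of one Fr\'echet space by another, and thus regular.
\end{proof}

The following proposition completes the proof of Theorem \ref{thm:D} b).

\begin{proposition}\label{prop:noselection}
Let $K$ and $H$ be as in Lemma \ref{lem:group} and let $U\subseteq K$ be an open identity neighbourhood. There is no smooth map $r\colon U\to K$ such that $r(k)$ lies in $kH$ and depends only on the coset $kH$.
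\end{proposition}

\begin{proof}
Suppose that $r$ exists, and let $g\colon U\to\Lambda(Y)$ be its $\Lambda(Y)$-component.

\textbf{Step 1: bounds on a large ball.} The maps $dg$ and $d^2g$ are continuous and vanish when the directions are zero. So there are $\varepsilon,\delta>0$ such that $\|v\|_\varepsilon,\|w\|_\varepsilon<\delta$ implies
\[
v\in U,\qquad\|dg(v,w)\|_1\le1,\qquad\|d^2g(v,w,w)\|_1\le1 ,
\]
with the norms from \eqref{eq:Lambda}. Fix $m$ with $\delta e^{\varepsilon m}>2\pi$. For $y\in Y$ let $\widehat y\in K$ have the $m$-th entry $(0,y)$ and all other entries zero. Then $\|\widehat y\|_\varepsilon=e^{-\varepsilon m}\|y\|$. Hence $L(y)=g(\widehat y)_m$ is a smooth $Y$-valued map on the open ball of radius $\delta e^{\varepsilon m}$ in $Y$. On this ball,
\begin{equation}\label{eq:bounds}
\|dL(y,w)\|\le e^m\quad\text{and}\quad\|d^2L(y,w,w)\|\le e^m\qquad\text{whenever }\|w\|\le1 .
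\end{equation}
Moreover, $r(\widehat y)\in\widehat yH$ gives $L(y)-y\in Z$, that is, $\mu L(y)=\mu y$.

\textbf{Step 2: vertices of different cubes lie in one coset.} Let $\iota_n\colon(\R^n,\|\cdot\|_\infty)\to Y$ be the isometric inclusion of the $n$-th summand, and let $e_j$ denote the $j$-th unit vector. For $j\le n$ put $y_{j,n}=\iota_n(2\pi e_j)$. Since $\mu y_{j,n}=2\pi e_j$ and $\rho(2\pi)=0$, we have $\Phi(0,y_{j,n})=(0,y_{j,n})$. We also have $y_{j,n}-y_{j,n'}\in Z$ for $n,n'\ge j$. Thus $\widehat y_{j,n}$ and $\widehat y_{j,n'}$ lie in the same coset of $H$, and
\[
u_j:=L(y_{j,n})-L(0)\in Y
\]
does not depend on $n\ge j$. From $\mu u_j=2\pi e_j$ we get
\begin{equation}\label{eq:large}
\|u_j\|\ge2\pi\qquad\text{for all }j.
\end{equation}

\textbf{Step 3: the sequence $(u_j)$ tends weakly to zero.} Let $\lambda$ be a linear functional on $Y$ of norm at most $1$, let $k\ge2$, and let $J\subseteq\N$ be any set with $k^k$ elements. Choose $n\ge\max J$ and regard $\R^J$ as a coordinate subspace of $\R^n$. By \eqref{eq:bounds}, Lemma \ref{lem:cube} applies to $\lambda\circ L\circ\iota_n$ on the cube $[0,2\pi]^J$. It yields
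\[
\min_{j\in J}|\lambda(u_j)|\le\frac{e^m(4\pi+4\pi^2)}{k}.
\]
So fewer than $k^k$ indices $j$ violate this bound. As $k$ is arbitrary, $\lambda(u_j)\to0$.

\textbf{Step 4: a contradiction.} We use the gliding hump argument from the proof of Schur's theorem for $\ell^1$. By Step 3, each finite-dimensional component $u_j^n$ tends to $0$ as $j\to\infty$. We can therefore choose inductively indices $j_1<j_2<\cdots$ and consecutive finite intervals $I_1,I_2,\dots$ that partition $\N$, such that
\[
\sum_{n\notin I_l}\|u_{j_l}^n\|_\infty\le1\qquad\text{for all }l.
\]
For $n\in I_l$, take a functional $\lambda_n$ of norm $1$ on $(\R^n,\|\cdot\|_\infty)$ with $\lambda_n(u^n_{j_l})=\|u_{j_l}^n\|_\infty$. Then $\lambda(y)=\sum_n\lambda_n(y^n)$ has norm $1$. By \eqref{eq:large}, $\lambda(u_{j_l})\ge2\pi-2$ for every $l$. This contradicts Step 3.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D} c)]
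Let $M$ be compact and connected, fix $x_0\in M$, and keep $K$ and $H$ as above. The regular Fr\'echet--Lie group $K'=\Diff(M)\times K$ acts on $M$ through its first factor. The orbit map is a surjective submersion, and the stabiliser $\Diff_{x_0}(M)$ is a regular Lie group \cite[Example 4.2 b)]{SW16}. Hence $H'=\Diff_{x_0}(M)\times H$ is a regular, normal and split Lie subgroup of $K'_{x_0}=\Diff_{x_0}(M)\times K$. The associated normal subgroupoid is given by $N'_x=\Diff_x(M)\times H$.

Suppose that $q\colon K'\ltimes M\to(K'\ltimes M)/N'$ is a submersion, and let $\sigma$ be a local section around $1_{x_0}$. Define $r(k)$ to be the $K$-component of $\sigma(q((\id_M,k),x_0))$. This map contradicts Proposition \ref{prop:noselection}.
\end{proof}

In parts of the literature, for instance \cite[Appendix C]{Nee}, a smooth local section of the quotient map belongs to the definition of a split Lie subgroup. Our example shows that this is strictly stronger than being a split submanifold. Nor does it help to weaken the notion of a submersion.

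\begin{corollary}
For $K$ and $H$ as in Lemma \ref{lem:group}, the group $K/H$ has no Lie group structure for which $q\colon K\to K/H$ is smooth and induces a topological isomorphism $\Lf(K)/\Lf(H)\cong\Lf(K/H)$.
\end{corollary}

\begin{proof}
Otherwise $\Lf(q)$ has a continuous linear right inverse $\kappa$, because $\Lf(H)$ is complemented. Take a chart $\varphi$ of $K/H$ with convex image and $\varphi(1)=0$. For $u$ in its domain, let $\xi_u$ be the logarithmic derivative of the curve $c_u(t)=\varphi^{-1}(t\varphi(u))$, $t\in[0,1]$. Let $\widetilde c_u$ be the curve in $K$ that starts at $1$ and has logarithmic derivative $\kappa\circ\xi_u$. By regularity, $\sigma(u)=\widetilde c_u(1)$ is smooth in $u$. The curves $q\circ\widetilde c_u$ and $c_u$ have the same initial point and logarithmic derivative, so $q(\sigma(u))=u$. Now $\sigma\circ q$ contradicts Proposition \ref{prop:noselection}.
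\end{proof}

\begin{problem}
The space in Example \ref{ex:relation} is nuclear, but the model space of the group in Lemma \ref{lem:group} is not. We do not know whether a split normal subgroupoid of $K\ltimes M$ always has a smooth quotient when $M$ is compact and $K$ is a regular Lie group modelled on a nuclear Fr\'echet space.
\end{problem}

\appendix

\section{Smooth functions on high-dimensional cubes}\label{app:cube}

The lemma below is a finite-dimensional form of the results of Wells \cite{Wel} and H\'ajek \cite{Haj} on smooth functions on $c_0$. The idea of moving in small steps along nested sets of coordinates comes from that theory. We include a proof because we need a bound that is uniform in the function.

\begin{lemma}\label{lem:cube}
Let $k\ge2$, let $J$ be a set with $k^k$ elements, and let $c,\tau>0$. Let $f$ be a real $C^2$-function on a neighbourhood of $[0,\tau]^J$ in $\R^J$. Suppose that $|df(y,w)|\le c$ and $|d^2f(y,w,w)|\le c$ for all $y\in[0,\tau]^J$ and $\|w\|_\infty\le1$. Then
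\[
\frac1{|J|}\sum_{j\in J}|f(\tau e_j)-f(0)|\le\frac{c\,(2\tau+\tau^2)}{k}.
\]
\end{lemma}

\begin{proof}
Order $J$ uniformly at random. For $0\le i\le k$, let $J_i$ consist of the first $k^{k-i}$ elements. Then $J_0=J$ and $J_k=\{j\}$, where $j$ is uniformly distributed. Writing $\mathbf 1_S$ for the indicator vector of $S\subseteq J$, put
\[
y_i=\frac\tau k\sum_{l=1}^i\mathbf 1_{J_l},\qquad y_i'=\tau e_j+\frac\tau k\sum_{l=1}^i\mathbf 1_{J_l\setminus\{j\}}\qquad(0\le i\le k).
\]
All these points lie in the cube, and $y_0=0$, $y_0'=\tau e_j$ and $y_k=y_k'$. Taylor's formula gives
\[
|f(y_i)-f(y_{i-1})|\le\frac\tau k\sum_{p\in J_i}|\partial_pf(y_{i-1})|+\frac{c\tau^2}{2k^2}.
\]
The bound on $df$ means that $\sum_{p\in J}|\partial_pf(y)|\le c$ on the cube. Condition on $J_0,\dots,J_{i-1}$. This fixes $y_{i-1}$, and each element of $J_{i-1}$ then lies in $J_i$ with probability $1/k$. Taking expectations, we obtain
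\begin{equation}\label{eq:step}
\mathbb E\,|f(y_i)-f(y_{i-1})|\le\frac{c\tau}{k^2}+\frac{c\tau^2}{2k^2}.
\end{equation}
For the second path, condition on $j$ as well as on $J_0,\dots,J_{i-1}$. This fixes $y'_{i-1}$, and each element of $J_{i-1}\setminus\{j\}$ then lies in $J_i$ with probability $(k^{k-i}-1)/(k^{k-i+1}-1)\le1/k$. So \eqref{eq:step} also holds for the points $y_i'$. The sum of these $2k$ inequalities bounds $\mathbb E\,|f(\tau e_j)-f(0)|$ as claimed.
\end{proof}

\section{Sequences of subexponential growth}\label{app:seq}

Here we verify that the group operations in Lemma \ref{lem:group} are smooth.

\begin{definition}
A smooth map $f\colon F\to F'$ between Banach spaces is \emph{tempered} if, for each $j\ge0$, the norm of its $j$-th Fr\'echet derivative at $v$ is bounded by a polynomial in $\|v\|$.
\end{definition}

Continuous linear and bilinear maps are tempered. So are pairs and compositions of tempered maps, by the chain rule. If $f$ is tempered, then so is $df\colon F\times F\to F'$. Finally, let $\chi\colon\R\to\CC$ be smooth and bounded together with all its derivatives. Then $u\mapsto\chi(u)$ is a tempered map $\ell^\infty(\N,\R)\to\ell^\infty(\N,\CC)$. Indeed, Taylor's formula shows that its $j$-th derivative is $(w_1,\dots,w_j)\mapsto\chi^{(j)}(u)w_1\cdots w_j$.

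\begin{lemma}\label{lem:tempered}
If $f\colon F\to F'$ is tempered, then $\Lambda f(v)=(f(v_m))_m$ defines a smooth map $\Lambda(F)\to\Lambda(F')$.
\end{lemma}

\begin{proof}
Choose $c>0$ and $\nu\ge1$ such that $f$ and its first two derivatives at $x\in F$ have norm at most $c(1+\|x\|)^\nu$. Let $v,w\in\Lambda(F)$ and $\varepsilon>0$, and put $c'=c(1+\|v\|_\varepsilon+\|w\|_\varepsilon)^\nu$. On the segment from $v_m$ to $v_m+w_m$, these three norms are at most $c'e^{\nu\varepsilon m}$. By Taylor's formula,
\begin{gather*}
\|\Lambda f(v)\|_{\nu\varepsilon}\le c',\qquad
\|\Lambda f(v+w)-\Lambda f(v)\|_{(\nu+1)\varepsilon}\le c'\|w\|_\varepsilon,\\
\|\Lambda f(v+w)-\Lambda f(v)-\Lambda(df)(v,w)\|_{(\nu+2)\varepsilon}\le c'\|w\|_\varepsilon^2 .
\end{gather*}
As $\varepsilon$ is arbitrary, $\Lambda f$ takes values in $\Lambda(F')$, is continuous, and has the directional derivative $d(\Lambda f)=\Lambda(df)$. Since $df$ is again tempered and $\Lambda(F\times F)=\Lambda(F)\times\Lambda(F)$, induction shows that $\Lambda f$ is $C^j$ for every $j$.
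\end{proof}

\end{document}
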